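\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{repthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
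\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\height}{ht}

\title{Reduction theory for $p$-divisible groups\\ and basic local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $K$ be a complete valued extension of $\Q_p$, whose valuation need not be discrete.
We determine which $p$-divisible groups over $\O_K$ are isogenous to one of Harder-Narasimhan type,
a problem left open in Fargues' reduction theory.
The answer is an additivity condition on Newton polygons.
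It is automatic for isoclinic special fibre and in height at most $7$,
and it can fail in every greater height.
We prove the criterion for Breuil-Kisin-Fargues modules of arbitrary weights,
and its semi-stable case for arbitrary reductive groups.
It follows that the covering by semi-stable domains of Gross-Hopkins and Fargues
exists on every basic local Shimura variety, with no restriction on the group or on $p$.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a prime $p$ and an extension $K$ of $\Q_p$ which is complete for a valuation of rank one,
and let $C$ be the completion of an algebraic closure of $K$.
Following Fargues, a $p$-divisible group $H$ over $\O_K$ is \emph{semi-stable}
if the finite flat group scheme $H[p]$ is so.
It is \emph{of HN type} if it has a filtration by sub-$p$-divisible groups
whose graded pieces are semi-stable, with strictly decreasing slopes $\dim/\height$.
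Reduction theory asks for a representative of this kind in a given isogeny class.

The Hodge-Tate filtration attaches a degree to each subspace of the rational Tate module of $H$.
This gives a Harder-Narasimhan filtration, with polygon $\HN(H)$,
which can be refined to a filtration with stable graded pieces.
By the Scholze-Weinstein classification, these pieces come from $p$-divisible groups over $\O_C$,
which we call the \emph{stable factors} of $H$.
Write $\Newt(H)$ for the concave Newton polygon of the special fibre of $H$.

\begin{repthm}{\ref{thm-pdv}}
Let $H$ be a $p$-divisible group over $\O_K$, with stable factors $S_1,\dots,S_m$.
\begin{enumerate}
\item $H$ is isogenous to a $p$-divisible group of HN type if and only if
\[ \Newt(H)=\Newt(S_1\times\dots\times S_m). \]
If the ring of integers $\O_F$ of a finite extension of $\Q_p$ acts on $H$,
the isogeny and the filtration can then be chosen $\O_F$-equivariant.
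\item The condition holds if $\HN(H)=\Newt(H)$, in particular if the special fibre is isoclinic.
It also holds whenever $\height H\le7$.
\item For each $h\ge8$, it fails for some $p$-divisible group of height $h$ over $\O_C$.
\end{enumerate}
\end{repthm}

The geometric aim of the theory is to find fundamental domains for Hecke correspondences.
Let $(G,b,\{\mu\})$ be a local Shimura datum, $J_b$ the $\sigma$-centraliser of $b$,
$\M_\infty$ the local Shimura variety of infinite level and $\B$ the building of $G^\ad$ over $\Q_p$.
For $\alpha\in\B$ we define a subset $\D_\alpha\subseteq|\M_\infty|$,
by a semi-stability condition on the universal shtuka with the parahoric structure given by $\alpha$.
For $G=\GL_h$ and $\alpha$ the standard vertex, it is the locus where $H[p]$ is semi-stable.

\begin{repthm}{\ref{thm-lsv}}
Assume that $b$ is basic.
\begin{enumerate}
\item The sets $\D_\alpha$ are closed and $J_b(\Q_p)$-stable,
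and $g\D_\alpha=\D_{g\alpha}$ for $g\in G(\Q_p)$.
\item For each $x\in|\M_\infty|$, the set of $\alpha$ with $x\in\D_\alpha$ is
a nonempty convex union of closed facets.
In particular, the $\D_\alpha$ indexed by the vertices of $\B$ cover $|\M_\infty|$.
\item This covering is locally finite at $x$ if and only if $x$ is stable.
If $J_b$ is anisotropic modulo its centre, then every point is stable.
\end{enumerate}
\end{repthm}

Thus the finitely many domains attached to the vertices of one alcove meet every Hecke orbit,
and the period morphism maps their union onto the admissible locus.
The group $G$ may be wildly ramified or of exceptional type.
We make no claim that the domains are quasi-compact.

\bigskip\noindent
Let us place these statements among the earlier ones.
The first example is the domain of Gross and Hopkins in Lubin-Tate space \cite[\S 23]{GH}.
Fargues interpreted it through his Harder-Narasimhan theory of finite flat group schemes \cite{F1}.
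In \cite{F2} he introduced a descent algorithm, which produces an isogenous group of HN type when it terminates.
It does terminate when the valuation is discrete.
The points of an analytic space require arbitrary $K$, however,
and there the existence of such an isogeny was left undecided.
The main theorem of \cite{F2} settles the case where the special fibre is simple up to isogeny.
This corresponds to Theorem~\ref{thm-lsv} for $G=\GL_h$,
with $J_b$ the unit group of a division algebra.
Shen \cite{Sh} constructed cell decompositions for unramified unitary groups of signature $(1,n-1)$.
In higher weights, the discretely valued case is due to Levin and Wang-Erickson \cite{LW}
and to Peche Irissarry \cite{PI}.
The degree and the notion of HN type for Breuil-Kisin-Fargues modules were set up by
Cornut and Peche Irissarry \cite{CP}.

The underlying difficulty is the one isolated by Marrama in \cite[\S 3.1]{Ma},
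on the way to the Hodge-Newton filtration for ramified endomorphism structures:
a subobject up to isogeny need not be a sub-$p$-divisible group.
Over a discrete valuation ring an isogeny always repairs this,
and in the Hodge-Newton reducible case Marrama shows that none is needed.
Over $\O_C$ there is a real obstruction.
It is well known that the construction of a Breuil-Kisin-Fargues module from its periods is not exact
(see \cite{An1}, where an abelian category is obtained by adding a rigidification).
Our first step, Theorem~\ref{thm-xct}, shows that exactness can be restored by an isogeny
precisely when the Newton polygons add up.

In the second section, the degree is integrated to a concave function on the building,
whose maxima are the semi-stable points.
This follows the pattern of the Kempf-Ness theorem.
For flag varieties, the passage from invariant theory to the building goes back to
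van der Put and Voskuil \cite{PV}; see also \cite{SZ}.
To treat a general group we combine Anschütz's extension theorem for parahoric torsors \cite{An2}
with the method of Ramanan and Ramanathan \cite{RR}, applied modulo $p$.
The main theorems are proved in the third section.
At a stable point a maximum exists by compactness.
At the other points we start from a maximum for a Levi subgroup and move it far along a central direction,
which is where exactness is used.

\subsection*{Setup and notation}
\addcontentsline{toc}{subsection}{Setup and notation}

\begin{itemize}
\item $C$ is a complete algebraically closed extension of $\Q_p$.
Its tilt $C^\flat$ has valuation ring $\O^\flat$, maximal ideal $\m^\flat$ and residue field $k$.
\item $A:=W(\O^\flat)$ and $\W:=W(C^\flat)$, with Frobenius $\phi$. We have $A[\frac1p]\cap\W=A$.
\item $\epsilon\in\O^\flat$ is a compatible system of primitive $p$-power roots of unity,
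$\pi:=[\epsilon]-1$ and $\xi:=\pi/\phi^{-1}(\pi)$.
The $\xi$-adic completion of $A[\frac1p]$ is $B_\dR^+$.
\item $v$ is the valuation of $C^\flat$ with $v(\epsilon-1)=1$.
For $f\in A$ we put $v(f):=v(f\bmod p)$.
\item $X$ is the Fargues-Fontaine curve of $C^\flat$, and $\infty\in X$ is the point given by $C$.
Every vector bundle on $X$ is a direct sum of stable bundles $\O(\lambda)$,
and $\Ext^1(\O(\lambda),\O(\lambda'))$ vanishes if and only if $\lambda\le\lambda'$ \cite{FF}.
\end{itemize}

\paragraph{Polygons.}
As in \cite{Ma}, polygons are concave and start at the origin,
and $P\le Q$ means that $P$ lies below $Q$ with the same end point.
We write $P*Q$ for the polygon obtained by merging the slopes of $P$ and $Q$;
this operation respects the order.
The group $\mu_{p^\infty}$ has slope $1$.

\section{Breuil-Kisin-Fargues modules}

\subsection{Pairs and their modules}

A \emph{pair} is a finite dimensional $\Q_p$-vector-space $V$
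together with a $B_\dR^+$-lattice $\Xi\subseteq V\otimes B_\dR$.
A subspace $U$ is a pair by intersection, and $V/U$ is a pair by projection.
Let $\E(V)$ be the modification of $V\otimes\O_X$ at $\infty$ with completed stalk $\Xi$.
Then the sequence
\begin{equation}\label{seq-bdl}
0\longrightarrow\E(U)\longrightarrow\E(V)\longrightarrow\E(V/U)\longrightarrow0
\end{equation}
is exact. Put $\deg V:=\deg\E(V)$ and $\mu(V):=\deg V/\dim V$.

\paragraph{The polygons.}
We define $\Newt(V)$ to be the Harder-Narasimhan polygon of $\E(V)$.
The pair $V$ is \emph{semi-stable} (resp.\ \emph{stable}) if
$\mu(U)\le\mu(V)$ (resp.\ $\mu(U)<\mu(V)$) for all $0\ne U\subsetneq V$.
Each pair has a unique Harder-Narasimhan filtration.
Its polygon $\HN(V)$ is the concave envelope of the points $(\dim U,\deg U)$, so $\HN(V)\le\Newt(V)$.
A \emph{stable filtration} is a filtration $0=V_0\subset\dots\subset V_m=V$
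with stable graded pieces of nonincreasing slopes.
These are the refinements of the Harder-Narasimhan filtration by
Jordan-Hölder filtrations of its graded pieces.

\paragraph{The modules.}
A \emph{Breuil-Kisin-Fargues module} is, in this paper, a finite free $A$-module $M$ with an isomorphism
$(\phi^*M)[1/\phi(\xi)]\cong M[1/\phi(\xi)]$.
We use two known results.
\begin{itemize}
\item[(M1)] (Fargues; \cite[Theorem 14.1.1]{SW2}, \cite[Lemma 4.26, Theorem 4.28]{BMS}.)
Put $L:=(M\otimes\W)^{\phi=1}$. Then $M[\frac1\pi]=L\otimes A[\frac1\pi]$ inside $M\otimes\W=L\otimes\W$.
The functor $M\mapsto(L,M\otimes B_\dR^+)$ is a tensor equivalence onto
the category of pairs endowed with a $\Z_p$-lattice.
\end{itemize}
We denote by $M_L$ the module attached to a lattice $L$ in a pair $V$.
The free $A[\frac1p]$-module $N(V):=M_L[\frac1p]$ does not depend on $L$, and
\begin{equation}\label{int}
M_L=N(V)\cap(L\otimes\W).
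\end{equation}
\begin{itemize}
\item[(M2)] (\cite[\S 11.1]{FF}, \cite[Lecture 14]{SW2}, \cite[Lemma 4.27]{BMS}.)
The bundle $\E(V)$ is the one attached to the $\phi$-module $N(V)\otimes B^+_{\mathrm{cris}}$,
and morphisms between such bundles are the same as morphisms between these $\phi$-modules.
The slopes of $\E(V)$ are the negatives of those of the isocrystal $N(V)\otimes_AW(k)$.
\end{itemize}

\subsection{Exactness up to isogeny}

\begin{lem}\label{lem-bdl}
Let $0\to\E'\to\E\to\E''\to0$ be an exact sequence of vector bundles on $X$.
Then $\HN(\E)\le\HN(\E')*\HN(\E'')$, with equality if and only if the sequence splits.
Equality holds if $(\rk\E',\deg\E')$ lies on $\HN(\E)$.
\end{lem}

\begin{proof}
For $\lambda\in\Q$, let $m_\lambda(\E)$ be the maximum of $\deg\mathcal F-\lambda\rk\mathcal F$
over the subsheaves $\mathcal F\subseteq\E$.
It is attained exactly when $\E^{>\lambda}\subseteq\mathcal F\subseteq\E^{\ge\lambda}$
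and $\mathcal F/\E^{>\lambda}$ is zero or of slope $\lambda$.
Intersecting $\mathcal F$ with $\E'$ and projecting it to $\E''$ gives
$m_\lambda(\E)\le m_\lambda(\E')+m_\lambda(\E'')$, which is the inequality of polygons.

Suppose that the polygons are equal.
Then the intersection and the projection of $\E^{\ge\lambda}$ attain $m_\lambda(\E')$ and $m_\lambda(\E'')$.
Comparing ranks, we find that they are $\E'^{\ge\lambda}$ and $\E''^{\ge\lambda}$.
Write $\E''=\bigoplus\E''_\lambda$ with $\E''_\lambda$ semi-stable of slope $\lambda$.
Since $\Ext^1(\E''_\lambda,\E'^{\ge\lambda})=0$, each summand lifts to $\E^{\ge\lambda}$, so the sequence splits.
The converse is clear.

Finally, if $(\rk\E',\deg\E')$ lies on $\HN(\E)$, then $\E'$ attains $m_\lambda(\E)$ for some $\lambda$.
It therefore refines the Harder-Narasimhan filtration of $\E$ without changing the slopes.
\end{proof}

Fix a subspace $U$ of a pair $V$, and let $Q$ be the cokernel of $N(V)\to N(V/U)$.
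The image in $V/U$ of a lattice $L$ is denoted by $\bar L$.

\begin{lem}\label{lem-key}
There is an $n\ge1$ such that $\phi^{-m}(\pi)^n$ kills $Q$ for all $m\ge0$.
In particular, $Q$ is killed by elements $f\in A$ with $v(f)$ arbitrarily small.
Moreover, if $Q\otimes_AW(k)=0$, then $Q=0$.
\end{lem}

\begin{proof}
Choose $L$ and let $I\subseteq A$ be the ideal of maximal minors of $M_L\to M_{\bar L}$.
Then $I[\frac1p]$ kills $Q$ and defines its support.
By (M1) the map is surjective after inverting $\pi$, so $\pi^n\in I$ for some $n$.

Let $\mathfrak p_j:=(\phi^{-j}(\xi))$ for $j\ge0$.
This ideal becomes maximal in $A[\frac1p]$, and it does not contain $\phi(\xi)$,
because $\phi^{j+1}(\xi)\equiv p\bmod\xi$.
As $\Xi$ surjects onto the lattice of $V/U$, we have $I\not\subseteq\mathfrak p_0$.
By compatibility with Frobenius, $I$ and $\phi(I)$ generate the same ideal of $A[1/\phi(\xi)]$.
Hence $I\not\subseteq\mathfrak p_j$ implies $\phi(I)\not\subseteq\mathfrak p_j$,
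that is, $I\not\subseteq\mathfrak p_{j+1}$.
All the $\phi^{-j}(\xi)$ are therefore units in $(A/I)[\frac1p]$. From
\[ \pi=\xi\,\phi^{-1}(\xi)\cdots\phi^{-(m-1)}(\xi)\,\phi^{-m}(\pi) \]
we obtain $\phi^{-m}(\pi)^n\in I[\frac1p]$. This element has valuation $np^{-m}$.

Suppose that $Q\ne0$, and choose a prime $\mathfrak q\supseteq I$ with $p\notin\mathfrak q$.
It contains every $\phi^{-m}(\pi)$.
If $\mathfrak q\not\subseteq W(\m^\flat)$, then $\mathfrak q$ contains a primitive element,
and hence one of degree one \cite[Théorème 2.4.1]{FF}.
So $\mathfrak q$ is the kernel of the map $A\to\O_{C'}$ for an untilt $C'$ of $C^\flat$.
This map sends each $[\epsilon^{1/p^m}]$ to $1$, which forces $\epsilon=1$, a contradiction.
Thus $I\subseteq W(\m^\flat)$, which means that $Q\otimes_AW(k)\neq0$.
\end{proof}

\begin{lem}\label{lem-push}
Let $e_1,\dots,e_h$ be a basis of $V$ such that $e_1,\dots,e_r$ span $U$, and let $f\in A$ kill $Q$.
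There is a constant $c$ with the following property:
if $L=\bigoplus p^{-n_i}\Z_pe_i$ and $n_i-n_j\ge c$ for all $i\le r<j$,
then $f$ kills the cokernel of $M_L\to M_{\bar L}$.
\end{lem}

\begin{proof}
Since $N(V/U)$ is free, multiplication by $f$ on it lifts to a linear map $s\colon N(V/U)\to N(V)$.
After extending scalars to $\W[\frac1p]$, we have $s(\bar e_j)=fe_j+\sum_{i\le r}c_{ij}e_i$.
Choose $c$ such that $p^cc_{ij}\in\W$ for all $i,j$.
For $L$ as in the statement, $s$ maps $\bar L\otimes\W$ into $L\otimes\W$.
By \eqref{int}, it maps $M_{\bar L}$ into $M_L$.
\end{proof}

If $M_L\to M_{\bar L}$ is surjective, its kernel is a Breuil-Kisin-Fargues module,
equal to $M_{L\cap U}$ by (M1). We then say that $L$ is \emph{exact along} $U$.
Suppose that $L$ is exact along each step of a filtration $(V_i)$.
Then the $M_{L\cap V_i}$ filter $M_L$ by direct summands, and the graded pieces are
the modules of the induced lattices in the pairs $V_i/V_{i-1}$.
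Base change to $W(k)[\frac1p]$ gives
\begin{equation}\label{add}
\Newt(V)=\Newt(V_1/V_0)*\dots*\Newt(V_m/V_{m-1}).
\end{equation}

\begin{thm}\label{thm-xct}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] some lattice in $V$ is exact along $U$;
\item[(b)] $\Newt(V)=\Newt(U)*\Newt(V/U)$;
\item[(c)] the sequence \eqref{seq-bdl} splits;
\item[(d)] $Q=0$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{add}, (a) implies (b), and by Lemma~\ref{lem-bdl}, (b) implies (c).
Assume (c). By (M2), the map $N(V)\to N(V/U)$ has a section over $B^+_{\mathrm{cris}}$,
hence over $W(k)[\frac1p]$, and Lemma~\ref{lem-key} gives (d).
Lemma~\ref{lem-push} with $f=1$ shows that (d) implies (a).
\end{proof}

We call $U$ \emph{additive} if it satisfies these conditions.

\section{The degree on the building}

\subsection{Residual pairs}

A \emph{residual pair} is a finite dimensional $\F_p$-vector-space $Y$ together with
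an $\O^\flat$-lattice $g(Y\otimes\O^\flat)$, where $g\in\GL(Y\otimes C^\flat)$.
Its \emph{degree} is $-v(\det g)$.
Subspaces and quotients inherit lattices by intersection and projection, and the degree is additive.
Enlarging the lattice strictly increases the degree.
Slopes and semi-stability are defined as for pairs.
An extension of semi-stable objects of equal slope is semi-stable,
and so are the subobjects and quotients of the same slope in a semi-stable object.

Let $V$ be a pair of dimension $h$, and let $pL\subseteq L'\subseteq L$ be lattices.
By \eqref{int}, $M_L/M_{L'}$ is a lattice in $(L/L')\otimes C^\flat$, so $L/L'$ is a residual pair.
This structure is compatible with subspaces and quotients.
The determinant of $M_L$ is $\pi^{-\deg V}(\det L\otimes A)$ by (M1), whence
\begin{equation}\label{deg-tot}
\deg(L/pL)=\deg V.
\end{equation}

\begin{dfn}
The lattice $L$, or the module $M_L$, is \emph{semi-stable} if $L/pL$ is.
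It is \emph{of HN type} if $L$ is exact along a filtration of $V$
whose graded pieces have strictly decreasing slopes and whose induced lattices are semi-stable.
\end{dfn}

\subsection{A concave function}

Write $\deg^0:=\deg-\mu(V)\dim$, both for pairs and for residual pairs.
There is a real function $\Phi$ on the set of lattices in $V$, unique up to a constant, such that
\[ \Phi(L)-\Phi(L')=\deg^0(L/L')\qquad\text{whenever }pL\subseteq L'\subseteq L. \]
Indeed, two maximal chains between two nested lattices are related by moves replacing
$L_0\subset L_1\subset L_2$ by $L_0\subset L_1'\subset L_2$.
If $L_1\ne L_1'$, then $L_2/L_0$ is killed by $p$, so the move preserves the sum of the degrees.
By \eqref{deg-tot}, we have $\Phi(pL)=\Phi(L)$.

\paragraph{The building.}
A point of the extended building $\B(V)$ of $\GL(V)$ is an increasing, right continuous family of lattices
$\alpha=(L_t)_{t\in\R}$ with $L_{t-1}=pL_t$.
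We identify a lattice $L$ with the family $(p^{-\lfloor t\rfloor}L)_t$.
A basis $(e_i)$ defines an apartment $\R^h$, in which the point $(a_i)$ is given by
$L_t=\bigoplus_ip^{-\lfloor t+a_i\rfloor}\Z_pe_i$. Put
\[ \Phi(\alpha):=\int_0^1\Phi(L_t)\,dt,\qquad \gr_\alpha V:=\bigoplus_{0\le t<1}L_t/L_{t-}. \]
The function $\Phi$ factors through the reduced building,
where it is the affine interpolation of its values at the vertices. In particular, it is continuous.
The residual pair $\gr_\alpha V$ has degree $\deg V$.

\paragraph{The defect.}
A subspace $U$ determines a subspace $\gr_\alpha U$ of $\gr_\alpha V$,
to which we give the lattice induced from $\gr_\alpha V$.
The quotient space is $\gr_{\bar\alpha}(V/U)$, where $\bar\alpha=(\bar L_t)_t$.
Its quotient lattice is contained in the lattice $\bigoplus M_{\bar L_t}/M_{\bar L_{t-}}$,
which has degree $\deg V/U$. Consequently,
\begin{equation}\label{def}
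\deg\gr_\alpha U=\deg U+\delta_\alpha(U),\qquad\text{with }\delta_\alpha(U)\ge0.
\end{equation}
If $f\in A$ kills the cokernels of all the maps $M_{L_t}\to M_{\bar L_t}$, then $\delta_\alpha(U)\le h\,v(f)$.
By Nakayama's lemma, a lattice $L$ is exact along $U$ if and only if $\delta_L(U)=0$.

\begin{lem}\label{lem-ss}
If $L$ is semi-stable, then $V$ is semi-stable and $L$ is exact along every subspace of slope $\mu(V)$.
In a filtration by such subspaces, the induced lattices in the graded pieces are semi-stable.
\end{lem}

\begin{proof}
By \eqref{def}, we have $\deg^0U+\delta_L(U)\le0$ for all $U$. This gives the first assertion.
The reductions of the graded lattices are then the graded pieces of a filtration of $L/pL$
by subobjects of the same slope.
\end{proof}

Given an apartment and a direction $\lambda\in\R^h$,
let $V^s$ be the span of the $e_i$ with $\lambda_i\ge s$.
We write $\partial_\lambda$ for the right derivative in the direction $\lambda$.

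\begin{prp}\label{prp-phi}
For $\alpha$ in this apartment, we have
\begin{equation}\label{der}
\partial_\lambda\Phi(\alpha)=\int_\R\deg^0(\gr_\alpha V^s)\,ds.
\end{equation}
Moreover:
\begin{enumerate}
\item $\Phi$ is concave on every apartment;
\item $\alpha$ maximises $\Phi$ on $\B(V)$ if and only if all its lattices $L_t$ are semi-stable;
\item $\partial_\lambda\Phi(\alpha+u\lambda)$ tends to $\int_\R\deg^0(V^s)\,ds$ as $u\to+\infty$.
\end{enumerate}
\end{prp}

\begin{proof}
For small $\eta>0$, the families $\alpha$ and $\alpha+\eta\lambda$ differ only near the jumps $t$ of $\alpha$.
At the index $t-\eta s$, the second one is $L_{t-}+(L_t\cap V^s)$.
The first one is $L_t$ if $s\le0$ and $L_{t-}$ if $s>0$.
Summing over the jumps modulo $\Z$ and using $\deg^0\gr_\alpha V=0$, we find that
$\Phi(\alpha+\eta\lambda)-\Phi(\alpha)$ is $\eta$ times the integral in \eqref{der}.

(1) For all but finitely many $s$, the subspaces of $\gr_\alpha V$ attached to
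$(\lambda,s)$ and $(-\lambda,-s)$ are complementary.
The sum of their lattices is contained in the lattice of $\gr_\alpha V$,
so their values of $\deg^0$ have nonpositive sum.
Thus $\partial_\lambda\Phi+\partial_{-\lambda}\Phi\le0$ everywhere.
As $\Phi$ is continuous and piecewise affine on lines, it is concave.

(2) Let $\alpha$ be a maximum and $Y$ a subspace of some $L_t/L_{t-}$.
Choose an apartment through $\alpha$ whose basis is adapted to $Y$,
and let $\lambda$ be the indicator function of the basis vectors spanning $Y$.
Then \eqref{der} gives $\deg^0Y\le0$.
Since $\deg^0\gr_\alpha V=0$, all nonzero $L_t/L_{t-}$ are semi-stable of slope $\mu(V)$.
Each $L_t/pL_t$ is a successive extension of these, hence is semi-stable.
Conversely, at a semi-stable lattice all derivatives \eqref{der} are nonpositive, so it is a maximum by (1).
If all the $L_t$ are maxima, then so is $\alpha$.

(3) Only finitely many subspaces $V^s$ occur.
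For each of them, Lemmas \ref{lem-key} and \ref{lem-push} show that
$\delta_{\alpha+u\lambda}(V^s)$ tends to $0$. We conclude by \eqref{def} and \eqref{der}.
\end{proof}

\begin{lem}\label{lem-max}
Let $\Psi$ be a continuous function on the reduced building of a reductive group over $\Q_p$,
concave on each apartment.
If the slope of $\Psi$ is eventually negative along every half-line in an apartment,
then the set of maxima of $\Psi$ is nonempty and compact.
\end{lem}

\begin{proof}
The set $\{\Psi\ge\Psi(\alpha_0)\}$ is closed and convex.
The building is a proper metric space, so this set is either compact or contains a geodesic ray.
A ray lies in an apartment, and $\Psi$ tends to $-\infty$ along it.
\end{proof}

\begin{cor}\label{cor-stb}
A stable pair contains a semi-stable lattice.
\end{cor}

\begin{proof}
If $\lambda$ is not constant, the limit in Proposition~\ref{prp-phi}(3) is negative.
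So $\Phi$ has a maximum, and Proposition~\ref{prp-phi}(2) applies.
\end{proof}

\subsection{Parahoric structures}\label{S-par}

Let $G$ be a connected reductive group over $\Q_p$, with extended building $\B(G)$.
For $\alpha\in\B(G)$, let $\G_\alpha$ be the parahoric group scheme over $\Z_p$ \cite{BT}.
An element $x\in G(B_\dR)/G(B_\dR^+)$ turns each representation $V$ of $G$ into a pair $V_x$,
with $\Xi=x(V\otimes B_\dR^+)$.
We assume that $x$ has \emph{degree zero}, meaning that $\deg V_x=0$ whenever $\dim V=1$.
The same then holds for every $V$. For semisimple $G$ this is no condition.

\begin{dfn}
We say that $x$ is \emph{semi-stable at} $\alpha$ if every representation $L$ of $\G_\alpha$
on a finite free $\Z_p$-module is a semi-stable lattice in $L[\frac1p]_x$.
The set of such $\alpha$ is denoted by $\B(x)$.
\end{dfn}

If $\beta$ lies in the closure of the facet of $\alpha$,
then the identity of $G$ extends to $\G_\alpha\to\G_\beta$.
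Hence $\B(x)$ is a union of closed facets.

\begin{lem}\label{lem-tor}
For each $\alpha$ there is $g\in\G_\alpha(\W)$ such that $M_L=g(L\otimes A)$
for all representations $L$ of $\G_\alpha$.
\end{lem}

\begin{proof}
The tensor functor $V\mapsto N(V_x)$ is exact, since the representations of $G$ are semisimple.
It defines a $G$-torsor over $A[\frac1p]$, trivialised over $\W[\frac1p]$.
Beauville-Laszlo gluing with the trivial $\G_\alpha$-torsor over $\W$ produces
a $\G_\alpha$-torsor on the punctured spectrum of $A$.
Every such torsor is trivial by Anschütz's theorem \cite[Theorem 1.1]{An2}.
A trivialisation gives $g\in\G_\alpha(\W)$ with $N(V_x)=g(V\otimes A[\frac1p])$ for all $V$.
Now apply \eqref{int}.
\end{proof}

Fix a faithful representation $V$.
By Landvogt's theorem \cite{La}, there is a continuous map $\iota\colon\B(G)\to\B(V)$
with the following properties.
\begin{itemize}
\item It extends to a $G(\Q_p^{\mathrm{nr}})$-equivariant map between the buildings over $\Q_p^{\mathrm{nr}}$.
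In particular, the lattices of $\iota(\alpha)$ are representations of $\G_\alpha$.
\item For each maximal split torus $S$, it maps the apartment of $S$ into the apartment of
a basis of weight vectors. If the weights are $\chi_i$, then
$\iota(\alpha+\lambda)=\iota(\alpha)+(\langle\chi_i,\lambda\rangle)_i$ for $\lambda\in X_*(S)_\R$.
\end{itemize}
Here, translation by an integral cocharacter $\lambda$ is the action of $\lambda(p)^{-1}$.
Let $\Phi_x:=\Phi\circ\iota$, where $\Phi$ is the function attached to $V_x$.
It is continuous, and concave on apartments.

\begin{prp}\label{prp-kempf}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\alpha\in\B(x)$;
\item[(b)] all lattices of $\iota(\alpha)$ are semi-stable in $V_x$;
\item[(c)] $\alpha$ maximises $\Phi_x$ on $\B(G)$.
\end{itemize}
In particular, $\B(x)$ is convex.
\end{prp}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prp-phi}. Assume (c).
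Let $\mathsf G$ be the special fibre of $\G_\alpha$, with unipotent radical $\mathsf U$
and reductive quotient $\bar{\mathsf G}$.
Let $\bar g\in\mathsf G(C^\flat)$ be the reduction of the element given by Lemma~\ref{lem-tor}.
Then $Y:=\gr_{\iota(\alpha)}V$ is a representation of $\mathsf G$, and its lattice is $\bar g(Y\otimes\O^\flat)$.

We first express the derivatives of $\Phi_x$ in terms of $\bar g$.
For a geometric cocharacter $\lambda$ of $\mathsf G$,
let $\|\lambda\|^2$ be the sum of the squares of its weights on $Y$.
Such a cocharacter lifts to $\G_\alpha$ over $W(\bar\F_p)$, with the same weights on $V$.
As $V$ is faithful, we obtain a positive definite norm on the cocharacters of $\bar{\mathsf G}$,
invariant under conjugation and under the Galois group.

A cocharacter $\lambda$ of $\bar{\mathsf G}$ defined over $\F_p$ comes from
a maximal split torus of $G$ whose apartment contains $\alpha$.
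Let $Y^i$ be the part of $Y$ of weights at least $i$,
and let $\mathsf P\subseteq\mathsf G$ be the inverse image of
the parabolic subgroup of $\bar{\mathsf G}$ on which $\lambda$ has nonnegative weights.
Then $\mathsf P$ preserves each $Y^i$.
This only needs checking for $\mathsf U$.
The inverse image of $\mathsf U(\bar\F_p)$ in $\G_\alpha(\Z_p^{\mathrm{nr}})$
fixes $\alpha+\eta\lambda$ for small $\eta>0$,
and the lattices of $\iota(\alpha+\eta\lambda)$ induce the filtration $(Y^i)$.
We may thus define a character of $\mathsf P$ by
\[ \chi_\lambda:=\prod_i\det(Y^i/Y^{i+1})^i. \]
On a maximal torus containing $\lambda$, it is the character dual to $\lambda$ for our norm.
Since $\mathsf P\backslash\mathsf G$ is projective and $\O^\flat$ is strictly henselian,
we can write $\bar g=q\kappa$ with $q\in\mathsf P(C^\flat)$ and $\kappa\in\mathsf G(\O^\flat)$.
The lattice of $Y$ is $q(Y\otimes\O^\flat)$ and $\deg Y=0$. Therefore (c) and \eqref{der} give
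\begin{equation}\label{der-G}
-v(\chi_\lambda(q))=\sum_ii\deg(Y^i/Y^{i+1})=\partial_\lambda\Phi_x(\alpha)\le0.
\end{equation}

Suppose that some representation $L$ of $\G_\alpha$ is not semi-stable.
Then $L/pL$ has a subspace of positive degree, say of dimension $r$.
Its determinant is spanned by a nonzero vector $w$ of $Z:=\bigwedge^r(L/pL)$ such that
\begin{equation}\label{small}
\bar g^{-1}w\in Z\otimes\m^\flat.
\end{equation}
Filter $Z$ by subrepresentations over $\F_p$ such that $\mathsf U$ acts trivially on the graded pieces.
Replacing $w$ by its leading term, we may assume that $Z$ is a representation of $\bar{\mathsf G}$.
By \eqref{small}, a homogeneous invariant polynomial of positive degree over $\bar\F_p$
takes at $w$ a value in $\bar\F_p\cap\m^\flat=0$. So $w$ is unstable.

By Kempf's theorem \cite{Kem}, $w$ has an optimal destabilising cocharacter $\lambda$ defined over $\F_p$.
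Let $m>0$ be the least weight of $\lambda$ occurring in $w$.
By \cite[Proposition 1.12]{RR}, the image of $w$ in $Z^m/Z^{m+1}$ is semi-stable for the Levi quotient,
once the action is twisted by the appropriate multiple of $\chi_\lambda$.
Explicitly, there are an integer $n>0$ and a homogeneous polynomial $f$ of positive degree
on $Z^m/Z^{m+1}$, with coefficients in $\bar\F_p$, such that
\[ f(w)\ne0,\qquad f(yz)=\chi_\lambda(y)^nf(z)\quad\text{for }y\in\mathsf P. \]
Write $\bar g=q\kappa$ as above.
Then $q^{-1}w=\kappa\bar g^{-1}w$ lies in $Z^m\otimes\m^\flat$, while $v(f(w))=0$. Hence
\[ 0<v(f(q^{-1}w))=-n\,v(\chi_\lambda(q)), \]
which contradicts \eqref{der-G}.
\end{proof}

\begin{rmk}\label{rmk-GL}
Let $V$ be a pair of dimension $h$, and let $x$ be the induced element for $G=\mathrm{PGL}(V)$.
We may use the representation $\End(V)$ and the natural map $\iota$, which sends $L$ to $\End(L)$.
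Suppose that a cocharacter filters $L/pL$ with graded pieces of dimensions $r_i$ and degrees $d_i$.
The corresponding derivative of $\Phi_x$ is
\[ \sum_{i,j}(i-j)(r_jd_i-r_id_j)=2h\sum_ii\,(d_i-\mu(V)r_i), \]
which is $2h$ times the derivative of the function $\Phi$ of $V$.
So $x$ is semi-stable at the vertex defined by $L$ if and only if $L$ is semi-stable.
\end{rmk}

\section{Reduction theory}

\subsection{Modules of HN type}

A \emph{symmetry} of a pair $V$ is an element $\gamma\in\GL(V)$ such that
$(\gamma\otimes\sigma)\Xi=\Xi$ for some continuous automorphism $\sigma$ of $C$.
Symmetries preserve all the degrees defined above.
They preserve the Harder-Narasimhan filtration and induce symmetries of its graded pieces.

\begin{thm}\label{thm-bkf}
Let $(V_i)_{0\le i\le m}$ be a stable filtration of a pair $V$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $V$ contains a lattice of HN type;
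\item[(b)] $\Newt(V)=\Newt(V_1/V_0)*\dots*\Newt(V_m/V_{m-1})$;
\item[(c)] each $V_i$ is additive in $V$.
\end{itemize}
They are satisfied if $\HN(V)=\Newt(V)$, in particular if $\Newt(V)$ is a straight line.
When they are satisfied, every compact group $\Gamma$ of symmetries preserves a lattice of HN type.
\end{thm}

\begin{proof}
Let $L$ be of HN type.
By Lemma~\ref{lem-ss}, its filtration is the Harder-Narasimhan filtration of $V$, which $(V_i)$ refines.
By the same lemma, the lattice in each semi-stable graded piece is exact along the induced filtration.
Two applications of \eqref{add} give (b).

By Lemma~\ref{lem-bdl}, the polygon $\Newt(V_i)*\Newt(V/V_i)$ lies between the two sides of (b).
Hence (b) implies (c).

Assume (c). By Corollary~\ref{cor-stb}, each $V_i/V_{i-1}$ contains a semi-stable lattice $L_i$.
Split the filtration as vector spaces and put $L:=\bigoplus_ip^{ui}L_i$.
For $u$ a large integer, $L$ is exact along every $V_i$, by Lemma~\ref{lem-push} with $f=1$.
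Collecting the graded pieces of equal slope shows that $L$ is of HN type.

The points $(\dim V_i,\deg V_i)$ lie on $\HN(V)$.
If this polygon equals $\Newt(V)$, then (c) follows from Lemma~\ref{lem-bdl}.

For the last assertion, let $V'_1,V'_2,\dots$ be the graded pieces of the Harder-Narasimhan filtration.
By (a) and Proposition~\ref{prp-phi}, the points of $\B(V'_j)$ all of whose lattices are semi-stable
form a nonempty closed convex set. It is $\Gamma$-stable.
By the Bruhat-Tits fixed point theorem, $\Gamma$ preserves a semi-stable lattice $L'_j\subseteq V'_j$.
As before, $\bigoplus_jp^{uj}L'_j$ is of HN type for large $u$.
It is also $\Gamma$-stable for large $u$, because $\Gamma$ is block triangular with bounded entries.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-divisible groups}

By \cite[Theorem B]{SW1} and \cite[\S 14.4]{SW2}, $p$-divisible groups $H$ over $\O_C$ are equivalent to
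pairs with a lattice $L$ such that $L\otimes B_\dR^+\subseteq\Xi\subseteq\xi^{-1}L\otimes B_\dR^+$.
Here $L=T_pH$, the lattice $\Xi$ is given by the Hodge-Tate filtration,
and $\Newt(V)=\Newt(H)$; in particular, $\deg V=\dim H$.
The module $M_L$ is the covariant Dieudonné module of $H$ over $A$ (see also \cite[\S 9]{Lau}).
Inside $L\otimes\W$ we have $\xi M_L\subseteq\phi^{-1}M_L\subseteq M_L$,
and there is a functorial isomorphism $M_L/\phi^{-1}M_L\cong\Lie H$.
The polygon $\HN(H)$ and the stable factors of $H$ are those of $V$.

For a finite flat group scheme $\mathcal Y$ with $\omega_{\mathcal Y}\cong\bigoplus\O_C/(a_i)$,
the degree is the sum of the $p$-adic valuations of the $a_i$.
A morphism which is an isomorphism on generic fibres is an isomorphism
if and only if the two degrees agree \cite[Corollaire 3]{F1}.

\begin{lem}\label{lem-dic}
Let $H$ be a $p$-divisible group over $\O_C$ and $L=T_pH$.
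\begin{enumerate}
\item The schematic closure $\mathcal Y\subseteq H[p]$ of a subspace $Y\subseteq L/pL$ has degree $\deg Y$.
\item The sub-$p$-divisible groups of $H$ correspond to the subspaces $U$ along which $L$ is exact.
The pairs of the subgroup and of the quotient are $U$ and $V/U$.
\end{enumerate}
Thus $H$ is semi-stable, or of HN type, if and only if $L$ is.
\end{lem}

\begin{proof}
(1) Put $H':=H/\mathcal Y$ and $L':=T_pH'$.
Then $L'/L\cong Y$ as residual pairs, with lattice $R:=M_{L'}/M_L$.
By the snake lemma, the cokernel of $\Lie H\to\Lie H'$ is $R/\phi^{-1}R$.
Measured with $v$, its length is $(1-\frac1p)\deg Y$.
As $\O^\flat/(\xi)=\O_C/(p)$ and $v(\xi)=1-\frac1p$, its length for the $p$-adic valuation is $\deg Y$.
That length is $\deg\mathcal Y$.

(2) The lattice $L\cap U$ in the pair $U$ defines a morphism $H_U\to H$, with $\dim H_U=\deg U$.
By (1) and \eqref{def}, the closure of the image of $H_U[p]$ has degree $\deg U+\delta_L(U)$.
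If $\delta_L(U)=0$, then $H_U[p]\to H[p]$ is a closed embedding, so $H_U$ is a sub-$p$-divisible group.
The $B_\dR^+$-lattice of $H/H_U$ contains that of $V/U$ and has the same degree, so they are equal.
Conversely, let $H_1\subseteq H$ have rational Tate module $U$.
Then $\dim H_1\le\deg U$, while $\dim H_1=\deg H_1[p]=\deg U+\delta_L(U)$.
Hence $\delta_L(U)=0$ and $H_1=H_U$.
\end{proof}

\begin{ex}\label{ex}
We construct a $p$-divisible group of height $8$ and dimension $4$ over $\O_C$
which is not isogenous to one of HN type.

Start with a $p$-divisible group of height $6$ over $\bar\F_p$, with slopes $2/3$ and $1/3$.
By Grothendieck-Messing theory, the Hodge filtrations of its lifts to $W(\bar\F_p)$
contain a congruence class modulo $p^2$, so they are Zariski dense in the Grassmannian.
We can thus choose a lift $H'$, with pair $V'$, such that the summand $\O(2/3)$ of
$\E(V')=\O(2/3)\oplus\O(1/3)$ surjects onto the three-dimensional space
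$\E(V')/(V'\otimes\O_X)=\Lie H'\otimes C$.

The pair $V'$ is semi-stable.
Indeed, the only integral point strictly above the line of slope $1/2$ and not above $\Newt(V')$ is $(3,2)$.
A destabilising subspace $U$ would therefore satisfy $\E(U)=\O(2/3)$.
But the image of $\E(U)$ in $\Lie H'\otimes C$ has dimension at most $\deg U=2$.

Let $V''$ be the pair of a formal group of height $2$ and dimension $1$.
It is semi-stable, and $\E(V'')=\O(1/2)$.
Since $\Ext^1(\O(1/2),\O(1/3))\ne0$, there is a nonsplit extension $\E$ of $\E(V'')$ by $\E(V')$.
Split this extension on the completed stalks at $\infty$.
Let $\mathcal F\subseteq\E$ agree with $\E$ away from $\infty$ and have completed stalk
$(V'\oplus V'')\otimes B_\dR^+$ there.
Then $\mathcal F$ is an extension of trivial bundles, hence is trivial.
The pair $V:=(H^0(\mathcal F),\hat\E_\infty)$ comes from a $p$-divisible group $H$ over $\O_C$.

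By construction, $V$ is an extension of $V''$ by $V'$, so it is semi-stable of slope $1/2$.
A lattice of HN type in $V$ would be semi-stable, and thus exact along $V'$ by Lemma~\ref{lem-ss}.
This contradicts Theorem~\ref{thm-xct}.
In particular, the algorithm of \cite{F2} does not terminate for $H$.
\end{ex}

Now let $K$ be any complete valued extension of $\Q_p$ of rank one,
and let $C$ be the completion of its algebraic closure.

\begin{thm}\label{thm-pdv}
Let $H$ be a $p$-divisible group over $\O_K$, with stable factors $S_1,\dots,S_m$.
\begin{enumerate}
\item $H$ is isogenous to a $p$-divisible group of HN type if and only if
\[ \Newt(H)=\Newt(S_1\times\dots\times S_m). \]
If the ring of integers $\O_F$ of a finite extension of $\Q_p$ acts on $H$,
the isogeny and the filtration can then be chosen $\O_F$-equivariant.
\item The condition holds if $\HN(H)=\Newt(H)$, in particular if the special fibre is isoclinic.
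It also holds whenever $\height H\le7$.
\item For each $h\ge8$, it fails for some $p$-divisible group of height $h$ over $\O_C$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Semi-stability of a finite flat group scheme is unaffected by passing from $\O_K$ to $\O_C$,
because the Harder-Narasimhan filtration over $\O_C$ is Galois stable.
Necessity therefore follows from Lemma~\ref{lem-dic} and Theorem~\ref{thm-bkf}.

For the converse, let $\Gamma\subseteq\GL(V)$ be the product of the images of
the absolute Galois group of $K$ and of $\O_F^\times$. It is a compact group of symmetries.
Theorem~\ref{thm-bkf} gives a $\Gamma$-stable lattice $L$ of HN type, which we may take to contain $T_pH$.
It is $\O_F$-stable, since $\O_F$ is generated by its units.
The quotient $H'$ of $H$ by the schematic closure of $L/T_pH$ has Tate module $L$,
so it is of HN type over $\O_C$.
The Harder-Narasimhan filtration of $V$ is $\Gamma$-stable.
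Schematic closure commutes with the faithfully flat base change $\O_K\to\O_C$,
so the filtration of $H'$ is defined over $\O_K$ and is $\O_F$-stable.

(2) The first assertion is part of Theorem~\ref{thm-bkf}.
Suppose that the condition fails and that $\height H\le7$.
Then $\E(V)$ is not the direct sum of the bundles of the $S_i$,
so one of the relevant extension groups is nonzero.
That is, there are $i<j$ such that the least Newton slope of $S_i$ is smaller than
the greatest Newton slope of $S_j$, although $\mu(S_i)\ge\mu(S_j)$.

A stable factor with a Newton slope $0$ has an étale quotient, and is thus étale.
Dually, one with a Newton slope $1$ is multiplicative.
The two inequalities exclude both possibilities for $S_i$ and $S_j$,
and they show that $S_i$ and $S_j$ are not both isoclinic.
Hence one of them has height $2$ and slope $1/2$,
and the other has height $5$ and slopes $\{2/3,1/2\}$ or $\{1/2,1/3\}$.
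The factor of height $5$ is $S_i$ in the first case and $S_j$ in the second.
In both cases the two slopes compared above are equal to $1/2$, a contradiction.

(3) Take the product of the group of Example~\ref{ex} with $(\Q_p/\Z_p)^{h-8}$.
The first step of its Harder-Narasimhan filtration contains no semi-stable lattice.
\end{proof}

\begin{rmk}
The defect also explains when no isogeny is needed.
Let $U$ correspond to a break point $z$ of $\HN(H)$.
The point $(\dim U,\deg U+\delta_{T_pH}(U))$ cannot lie above $\HN(H[p])$.
So if $z$ lies on $\HN(H[p])$, the defect vanishes and $U$ comes from a sub-$p$-divisible group.
This is the criterion of \cite[Corollary 3.4]{Ma}, from which the Hodge-Newton filtration is deduced there.
\end{rmk}

\subsection{Reductive groups}

Let $G$, $x$ and the faithful representation $V$ be as in \S\ref{S-par}.
A cocharacter $\lambda$ of $G$ over $\Q_p$ is \emph{critical} if each step $V^i$ of
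its weight filtration has degree zero in $V_x$.
When $V_x$ is semi-stable, we call $x$ \emph{stable} if all critical cocharacters are central.

\begin{thm}\label{thm-G}
The set $\B(x)$ is nonempty if and only if $V_x$ contains a semi-stable lattice,
that is, if and only if $V_x$ is semi-stable and satisfies the conditions of Theorem~\ref{thm-bkf}.
In this case, the image of $\B(x)$ in the reduced building is bounded if and only if $x$ is stable.
\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prp-kempf}.
Assume that $V_x$ contains a semi-stable lattice. We argue by induction on $\dim G$.

Suppose first that $x$ is stable.
For central $\lambda$, the weight spaces are direct summands of the pair $V_x$.
They have degree zero, and they split all the lattices of $\iota(\alpha)$.
Thus $\partial_\lambda\Phi_x=0$ by \eqref{der}, and $\Phi_x$ descends to the reduced building.
Now let $\lambda\in X_*(S)_\R$ be noncentral.
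The limit slope $\int\deg V^s\,ds$ is nonpositive, and it vanishes only if all the $V^s$ have degree zero.
In that case, a nearby rational $\lambda'$ defining the same flag would have a noncentral critical multiple.
So all limit slopes are negative.
By Lemma~\ref{lem-max} and Proposition~\ref{prp-kempf}, the image of $\B(x)$ is nonempty and bounded.

Suppose next that $\lambda$ is a noncentral critical cocharacter.
Let $P$ be the associated parabolic subgroup, which preserves $(V^i)$, and let $G'$ be the centraliser of $\lambda$.
By the Iwasawa decomposition, $x$ is represented by an element of $P(B_\dR)$.
Its projection defines an element $x'$ for $G'$, with
\[ V_{x'}=\bigoplus_iV^i/V^{i+1}, \]
where the summands are subquotients of the pair $V_x$.
By Lemma~\ref{lem-ss}, the $V^i$ are additive, and $V_{x'}$ contains a semi-stable lattice of slope zero.

We check that $x'$ has degree zero.
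The weight spaces of $V$ for the split centre of $G'$ are direct summands of the semi-stable pair $V_{x'}$,
so they have degree zero.
Since $V$ is faithful, their determinants generate a subgroup of finite index
in the group of characters of $G'$ over $\Q_p$.

By induction, $x'$ is semi-stable at some $\alpha\in\B(G')$.
Identify $\B(G')$ with the union of the apartments in $\B(G)$ of the maximal split tori containing $\lambda$.
Each lattice $L$ of $\iota(\alpha)$ is a representation of the parahoric group scheme of $G'$ at $\alpha$.
It is therefore semi-stable in $V_{x'}$, and so are its weight components.
Up to homothety, there are finitely many such $L$.
By Lemma~\ref{lem-push} with $f=1$, for every large integer $u$
all the lattices $\lambda(p)^{-u}L$ of $V_x$ are exact along all the $V^i$.
Their graded pieces are semi-stable of slope zero, so these lattices are semi-stable.
They are the lattices of $\iota(\alpha+u\lambda)$.
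By Proposition~\ref{prp-kempf}, $\alpha+u\lambda\in\B(x)$ for all large $u$.
Thus $\B(x)$ is nonempty and has unbounded image.
\end{proof}

\subsection{Local Shimura varieties}

Let $(G,b,\{\mu\})$ be a local Shimura datum and $\M_\infty$ the associated diamond of infinite level
\cite[Lectures 23 and 24]{SW2}.
A $C$-point of $\M_\infty$ is a modification between the trivial $G$-bundle on $X$ and the bundle $\E_b$.
It gives an element $x\in G^\ad(B_\dR)/G^\ad(B_\dR^+)$ such that, for each representation $V$ of $G^\ad$,
the bundle $\E(V_x)$ is the one associated with $\E_b$.
The group $G(\Q_p)$ acts on $x$ by translation, and $J_b(\Q_p)$ leaves $x$ unchanged.

Enlarging $C$ does not change any degree.
We can thus attach degrees to a point of $|\M_\infty|$ through its rank one generalisation,
and we denote such a point again by $x$.
Stability is defined using $V=\Lie G^\ad$. For $\alpha\in\B:=\B(G^\ad)$, put
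\[ \D_\alpha:=\{x\in|\M_\infty|\ :\ \alpha\in\B(x)\}. \]
By Remark~\ref{rmk-GL} and Lemma~\ref{lem-dic}, for $G=\GL_h$ and the standard vertex
this is the inverse image of the semi-stable locus of \cite{F2}.

\begin{lem}\label{lem-cts}
Let $L$ be a lattice in a representation of $G^\ad$, and let $Y\subseteq L/pL$ be a subspace.
Then the degree of $Y$ is a continuous function on $|\M_\infty|$.
\end{lem}

\begin{proof}
A $v$-cover induces a quotient map of topological spaces.
So it suffices to prove continuity after pulling back to a product of points
$S=\mathrm{Spa}(R,R^+)$, where $R^+$ is a product of valuation rings of algebraically closed perfectoid fields.
The lattice $L$ defines a shtuka over $S$, which is identified near infinity with the isocrystal given by $b$.
Gluing in this isocrystal extends it to a vector bundle on the analytic locus of $\mathrm{Spa}\,W(R^+)$.
For a product of points, every such bundle comes from a finite projective $W(R^+)$-module $M$,
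by Kedlaya's algebraisation theorem \cite{Ked} and Gleason's extension theorem \cite[\S 2]{Gl}.

At a geometric point of rank one, this is the construction of $M_L$ in \cite[Lecture 14]{SW2},
up to a fixed Frobenius twist which we absorb into $M$.
The level structure identifies $M\otimes R$ with $(L/pL)\otimes R$.
Let $r=\dim Y$, and evaluate finitely many generators of the dual of $\bigwedge^r(M/pM)$
on a generator of $\bigwedge^rY$. This gives elements $y_1,\dots,y_n\in R$.
The degree of $Y$ at $x$ is $\min_jv_x(y_j)$, where $v_x$ is the rank one valuation attached to $x$,
normalised by its value on the pseudo-uniformiser $\xi\bmod p$. This is continuous in $x$.
\end{proof}

\begin{thm}\label{thm-lsv}
Assume that $b$ is basic.
\begin{enumerate}
\item The sets $\D_\alpha$ are closed and $J_b(\Q_p)$-stable,
and $g\D_\alpha=\D_{g\alpha}$ for $g\in G(\Q_p)$.
\item For each $x\in|\M_\infty|$, the set of $\alpha$ with $x\in\D_\alpha$ is
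a nonempty convex union of closed facets.
In particular, the $\D_\alpha$ indexed by the vertices of $\B$ cover $|\M_\infty|$.
\item This covering is locally finite at $x$ if and only if $x$ is stable.
If $J_b$ is anisotropic modulo its centre, then every point is stable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V=\Lie G^\ad$.

(1) By Proposition~\ref{prp-kempf}(b), $\D_\alpha$ is defined by finitely many weak inequalities
on the functions of Lemma~\ref{lem-cts}, so it is closed.
The equivariance follows from the definition.

(2) As $b$ is basic, the bundle $\E(V_x)$ is semi-stable of slope zero.
By Theorem~\ref{thm-bkf}, $V_x$ contains a semi-stable lattice,
and by Theorem~\ref{thm-G} the set $\B(x)$ is nonempty.
We saw in \S\ref{S-par} that it is a convex union of closed facets. In particular, it contains a vertex.

(3) If $x$ is not stable, then $\B(x)$ is unbounded and contains infinitely many vertices.
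Let $x$ be stable. Choose $\alpha_0\in\B(x)$ and an open ball around $\alpha_0$ containing $\B(x)$.
On its boundary sphere, which is compact, we have $\Phi_x(\alpha)<\Phi_x(\alpha_0)$.
Only finitely many homothety classes of lattices occur in $\iota(\alpha)$ for $\alpha$ in the closed ball.
By Lemma~\ref{lem-cts}, the difference $\Phi_y(\alpha)-\Phi_y(\alpha_0)$ is therefore continuous in $(y,\alpha)$.
So the strict inequality on the sphere persists for all $y$ in a neighbourhood of $x$.
By concavity, $\B(y)$ is then contained in the ball, which has finitely many vertices.

Finally, suppose that some $x$ has a noncentral critical cocharacter.
Then $V^1$ is the nonzero nilpotent radical of a parabolic subalgebra.
The bundle $\E(V^1)$ is a subbundle of degree zero of the trivial bundle $\E(V_x)$, so it is trivial.
A nonzero section of it is a nonzero nilpotent element of $H^0(X,\E(V_x))=\Lie J_b^\ad$.
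By the Jacobson-Morozov theorem, $J_b^\ad$ is isotropic.
\end{proof}

\begin{rmk}
The proof does not use that $\mu$ is minuscule,
so the theorem holds for all moduli spaces of local shtukas with one leg and basic $b$.
For nonbasic $b$, the $\D_\alpha$ can only cover points where $V_x$ is semi-stable,
and Theorem~\ref{thm-G} describes their union exactly.
Example~\ref{ex} shows that this union can be smaller than the whole semi-stable locus, already for $\GL_8$.
\end{rmk}

\end{document}
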